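\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\rbb}{\mathbb{R}}
\newcommand{\cbb}{\mathbb{C}}
\newcommand{\zbb}{\mathbb{Z}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\ical}{\mathcal{I}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\wcal}{\mathcal{W}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\qf}{\mathcal{Q}^\omega}
\newcommand{\tube}{\mathcal{T}}
\newcommand{\zd}{z^\dagger}
\newcommand{\thetav}{\boldsymbol{\theta}}
\newcommand{\etav}{\boldsymbol{\eta}}
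\newcommand{\zetav}{\boldsymbol{\zeta}}
\newcommand{\lambdav}{\boldsymbol{\lambda}}
\newcommand{\nuv}{\boldsymbol{\nu}}
\newcommand{\xiv}{\boldsymbol{\xi}}
\newcommand{\piv}{\boldsymbol{\pi}}
\newcommand{\epsv}{\boldsymbol{\epsilon}}
\newcommand{\yv}{\boldsymbol{y}}
\newcommand{\zerov}{\boldsymbol{0}}
\newcommand{\node}[1]{\lambdav^{(k,#1)}}
\newcommand{\cme}[2]{f_{#1}^{[#2]}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\res}{res}

\title{A short proof of the characterization of local observables\\ in integrable quantum field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In integrable models with one scalar particle and no bound states, Bostelmann and Cadamuro have shown that an observable is localized in a double cone exactly if its expansion coefficients are boundary values of meromorphic functions which obey the form factor equations and certain bounds. We give a shorter proof of this theorem and of its counterpart for wedges, for the same scattering functions and the same high-energy behaviour. Wedge locality is reduced to a Hardy space condition in one variable, and the meromorphic continuation follows from convexity. The way back from the form factor equations to locality uses the observable only on the vacuum and on one-particle states, so that no multiple residues occur.
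\end{abstract}

\section{Introduction}

\subsection{Background}

In an integrable quantum field theory in 1+1 dimensions, the local observables are much less accessible than the scattering matrix. The form factor programme \cite{KW78,Smi92} describes them by meromorphic functions subject to a system of functional equations. That these equations lead to local commutativity is traditionally seen by shifting contours in the series for a product of two fields and summing up the residues \cite{Smi92,Las94}. See \cite{KS25} for recent work on the sinh-Gordon model in this setting, and \cite{Nie98} for a derivation of one of the equations from general principles.

A second approach \cite{SW00,Lec03,Lec08} starts from two fields $\phi$ and $\phi'$, built from Zamolodchikov-Faddeev operators $z,\zd$ and localized in left and right wedges, respectively. An observable is then called local in a double cone if it commutes with $\phi$ to the left of that region and with $\phi'$ to the right of it.

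Bostelmann and Cadamuro connected the two approaches. They expanded any sufficiently regular quadratic form $A$ as \cite{BC13}
\begin{equation}\label{eq:expansion}
 A=\sum_{m,n=0}^\infty\int\frac{d\thetav\,d\etav}{m!\,n!}\,\cme{m,n}{A}(\thetav,\etav)\,
 \underbrace{\zd(\theta_1)\cdots\zd(\theta_m)}_{z^{\dagger m}(\thetav)}\,
 \underbrace{z(\eta_1)\cdots z(\eta_n)}_{z^n(\etav)},
\end{equation}
and in \cite{BC15}, based in part on \cite{Cad12}, they found necessary and sufficient conditions on the coefficients $\cme{m,n}{A}$ for $A$ to be local. This result underlies their later construction of local operators \cite{BC19}.

\subsection{Aims and results}

Our aim is a simpler proof of that characterization. Informally, it reads as follows. A form $A$ is localized in a left wedge if and only if
\[
 \cme{m,n}{A}(\thetav,\etav)=F_{m+n}(\thetav+i\zerov,\etav+i\piv-i\zerov),
\]
where the $F_k$ are analytic for $0<\im\zeta_1<\dots<\im\zeta_k<\pi$, are symmetric up to factors of the scattering function $S$, and obey bounds that reflect the position of the wedge. It is localized in a double cone if and only if, in addition, the $F_k$ are meromorphic on $\cbb^k$, are invariant under $\zetav\mapsto(\zeta_2,\dots,\zeta_k,\zeta_1+2\pi i)$, have residues at $\zeta_n-\zeta_m=i\pi$ prescribed by $F_{k-2}$, and obey the bounds for the opposite wedge as well.

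The precise statements, Theorems~\ref{thm:wedge} and~\ref{thm:dc}, are those with the same numbers in \cite{BC15}. We prove all their parts, including those on the intermediate conditions (TW) and (TD).

\subsection{Methods}

The proof in \cite{BC15} uses Paley-Wiener estimates for Jaffe test functions and a tube theorem for CR functions on graphs. It continues $F_k$ through a succession of domains, by means of the tubular edge-of-the-wedge theorem, envelopes of meromorphy and a final consistency check. For the converse, it develops a residue calculus for intersecting pole hyperplanes and matches the outcome with a sum over contractions. We replace these tools with three observations.

\begin{enumerate}[label=(\arabic*)]
\item \emph{Wedge locality is a Hardy space condition.} When smeared in all variables but one, the coefficients are square integrable without any weight. Locality says precisely that neighbouring coefficients are the two boundary values of a Hardy function. A Fourier transformation then yields the continuation in all variables, together with its bounds.

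\item \emph{The domain of continuation is convex.} Two applications of the ordinary edge-of-the-wedge theorem give $S$-symmetry and cyclic invariance on small open sets. By Bochner's theorem, the largest tube to which $F_k$ extends has a convex base. The two equations make this base invariant under a lattice of translations, so it is all of $\rbb^k$.

\item \emph{The vacuum is separating.} If $A$ is localized in a left wedge, then so is its commutator with $\phi$. This commutator therefore vanishes as soon as it annihilates the vacuum, a condition in which only single residues appear.
\end{enumerate}

No result of \cite{BC15} is assumed. We quote the expansion theorem of \cite{BC13}, which defines the $\cme{m,n}{A}$ and does not involve locality, and textbook theorems of analysis. Several ideas are borrowed, however. From \cite{BC15} we keep the commutator formula \eqref{eq:comm}, the damping factor $w$, the use of the reflected observable, and the devices of cancelling the kinematic poles by a multiplier and of reading off residues from a jump. The continuation of contracted matrix elements along strips goes back to Lechner \cite{Lec08}. The Hardy space description of one-particle wedge localization is standard, cf.~\cite{LL15}, and Lemma~\ref{lem:flat} is an elementary case of the Malgrange-Zerner theorem. Observation~(3) is modelled on the use of the Reeh-Schlieder property in the Jost-Schroer theorem \cite{StW64}.

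Section~\ref{sec:setting} fixes the setting and Section~\ref{sec:tools} collects the analytic tools. Wedges are treated in Section~\ref{sec:wedge} and double cones in Section~\ref{sec:dc}. Section~\ref{sec:concl} contains concluding remarks.

\section{Mathematical setting}\label{sec:setting}

\subsection{Scattering function and Hilbert space}

Let $\Sigma$ be the strip $0<\im\zeta<\pi$. The scattering function $S$ is analytic in $\Sigma$, continuous and bounded on $\bar\Sigma$, and fulfills $S(\theta)^{-1}=S(-\theta)=\overline{S(\theta)}=S(\theta+i\pi)$ for real $\theta$. It thus extends to a $2\pi i$-periodic meromorphic function without poles on $\rbb+i\pi\zbb$. A function or distribution $f$ is \emph{$S$-symmetric} if, for all permutations $\sigma$,
\[
 f(\thetav)=S^\sigma(\thetav)f(\thetav^\sigma),\qquad
 S^\sigma(\thetav):=\prod_{i<j,\;\sigma(i)>\sigma(j)}S(\theta_{\sigma(i)}-\theta_{\sigma(j)}),
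\]
where $\thetav^\sigma=(\theta_{\sigma(1)},\dots,\theta_{\sigma(n)})$. It suffices to check this for transpositions of neighbours. We write $\tilde\thetav$ for $\thetav$ in reverse order, $\hat\thetav_j$ for $\thetav$ without $\theta_j$, and $\piv=(\pi,\dots,\pi)$.

The Hilbert space is $\Hil=\bigoplus_n\Hil_n$, where $\Hil_0=\cbb\Omega$ and $\Hil_n$ consists of the $S$-symmetric functions in $L^2(\rbb^n)$. With $p(\theta)=\mu(\cosh\theta,\sinh\theta)$, $\mu>0$, and $x\cdot y=x_0y_0-x_1y_1$, translation by $x$ multiplies wave functions with $\prod_j e^{ip(\theta_j)\cdot x}$. The energy $H/\mu$ multiplies them with $E(\thetav)=\sum_j\cosh\theta_j$, and the reflection is $(J\psi)(\thetav)=\overline{\psi(\tilde\thetav)}$. For $\psi\in\Hil_n$,
\[
 (z(\eta)\psi)(\nuv)=\sqrt n\,\psi(\eta,\nuv),\qquad
 (\zd(\theta)\psi)(\nuv)=\frac1{\sqrt{n+1}}\sum_{j=1}^{n+1}\delta(\theta-\nu_j)\prod_{i<j}S(\nu_j-\nu_i)\,\psi(\hat\nuv_j).
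\]
The reflected annihilator $z'(\xi)=Jz(\xi)J$ inserts $\xi$ as the last argument instead of the first; its adjoint is denoted $z'^\dagger(\xi)$. Let $\Gamma(\beta)$ be the operator of multiplication with $\prod_i\beta(\nu_i)$, and put $B(\xi)=\Gamma(S(\xi-\cdot\,))$. From the formulas above one reads off (cf.~\cite{Lec03})
\begin{equation}\label{eq:zz}
 [z'(\xi),z(\eta)]=0,\quad [z'(\xi),\zd(\theta)]=\delta(\xi-\theta)B(\xi),\quad
 B(\xi)\zd(\theta)=S(\xi-\theta)\zd(\theta)B(\xi).
\end{equation}

\subsection{High-energy behaviour}

We fix an \emph{analytic indicatrix} $\omega:[0,\infty)\to[0,\infty)$. That is, $\omega$ is smooth, increasing and subadditive, $\int_0^\infty\omega(p)(1+p^2)^{-1}dp<\infty$, and
\[
 \omega(|z|)\le\re\varpi(z)\le a_\omega\,\omega(|z|)+b_\omega\qquad(\im z\ge0)
\]
for some constants $a_\omega,b_\omega$ and some $\varpi$ which is analytic in the upper half plane and smooth up to its boundary. (The further requirement of \cite{BC15} that $\re\varpi$ be even on $\rbb$ is not needed.) Note that $\omega(p)/p\le\int_p^\infty\omega(t)t^{-2}dt\to0$ as $p\to\infty$. Since $\cosh\re\zeta-1\le|\sinh\zeta|\le\cosh\re\zeta$, the function $w(\zeta):=e^{-\varpi(\sinh\zeta)}$ obeys
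\begin{equation}\label{eq:w}
 c^{-1}e^{-a_\omega\omega(\cosh\re\zeta)}\le|w(\zeta)|\le c\,e^{-\omega(\cosh\re\zeta)}\qquad(\zeta\in\bar\Sigma).
\end{equation}
Constants such as $c$ may change from line to line.

For a distribution $f$, let $\|f\|_{m\times n}$ be the supremum of $|f(a\otimes b)|$ over $a\in\dcal(\rbb^m)$ and $b\in\dcal(\rbb^n)$ of $L^2$ norm at most one. Likewise, let $\|f\|_\times$ be the supremum of $|f(g_1\otimes\dots\otimes g_k)|$ over $g_j\in\dcal(\rbb)$ with $\|g_j\|_2\le1$. We put $\|a\|_2^\omega=\|e^{\omega(E)}a\|_2$ and
\[
 \|f\|^\omega_{m\times n}=\tfrac12\|e^{-\omega(E(\thetav))}f(\thetav,\etav)\|_{m\times n}+\tfrac12\|f(\thetav,\etav)e^{-\omega(E(\etav))}\|_{m\times n}.
\]

\subsection{Quadratic forms and their expansion}

Consider the vectors of finite particle number in the domain of $e^{\omega(H/\mu)}$. By $\qf$ we denote the space of sesquilinear forms $A$ on these vectors for which $Ae^{-\omega(H/\mu)}$ and $e^{-\omega(H/\mu)}A$ are bounded between any two of the spaces $\Hil_n$.

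\begin{theorem}[{\cite[Thm.~3.8]{BC13}}]\label{thm:exp}
The series \eqref{eq:expansion} defines a bijection between $\qf$ and the families of distributions $f_{m,n}(\thetav,\etav)$ which are $S$-symmetric in $\thetav$ and in $\etav$ and have $\|f_{m,n}\|^\omega_{m\times n}<\infty$.
\end{theorem}

The meaning of the series is that for $\psi\in\Hil_M$ and $\chi\in\Hil_N$,
\begin{equation}\label{eq:matrix}
 \langle\psi,A\chi\rangle=\sum_{q=0}^{\min(M,N)}c_q\int_{\rbb^q}d\nuv\;\cme{M-q,N-q}{A}(a_{\nuv}\otimes b_{\nuv}),
 \qquad a_{\nuv}(\thetav)=\overline{\psi(\thetav,\nuv)},\quad b_{\nuv}(\etav)=\chi(\tilde\etav,\nuv),
\end{equation}
with $c_q=\sqrt{M!N!}/(q!(M-q)!(N-q)!)$. Wave functions in $\dcal$ are dense for the norm $\|\cdot\|_2^\omega$, and identities between formal kernels are to be read on them. The term $q=0$ shows that such matrix elements determine the $S$-symmetric coefficients recursively, whether or not their norms are known to be finite.

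We also need the coefficients of the reflected form $A^J:=JA^*J$. A \emph{contraction} $C\in\ccal_{m,n}$ is a set of $|C|$ pairs $(l_j,r_j)$ with distinct $l_j\in\{1,\dots,m\}$ and distinct $r_j\in\{1,\dots,n\}$. Let $\sigma$ move the indices $l_1,\dots,l_{|C|}$ to the end of the list $1,\dots,m$, and let $\tau$ move $r_{|C|},\dots,r_1$ to the front of $1,\dots,n$. Put
\[
 \delta_C=\prod_j\delta(\theta_{l_j}-\eta_{r_j}),\quad S_C=S^\sigma(\thetav)S^\tau(\etav),\quad
 R_C=\prod_j\Big(1-\prod_{p=1}^mS(\theta_{l_j}-\theta_p)\prod_{p=1}^nS(\eta_p-\theta_{l_j})\Big).
\]
(On the support of $\delta_C$, this $S_C$ is the factor used in \cite{BC15}; see \cite[Lemma~3.1]{BC13}.) The following identity is \cite[Prop.~3.11]{BC13}. We include a short proof, using a normal ordering formula of a kind found in \cite{Las94}.

\begin{proposition}\label{prop:refl}
For $A\in\qf$, and with hats indicating that the contracted variables are omitted,
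\begin{equation}\label{eq:refl}
 \cme{m,n}{A^J}(\thetav,\etav)=\sum_{C\in\ccal_{m,n}}(-1)^{|C|}\delta_CS_CR_C\,\cme{n-|C|,m-|C|}{A}(\hat\etav,\hat\thetav).
\end{equation}
\end{proposition}

\begin{proof}
Evaluate $\langle\psi,A^J\chi\rangle=\langle J\chi,AJ\psi\rangle$ by \eqref{eq:matrix}. The variables $\nuv$ then appear as the first arguments of $\psi$ and $\chi$. Moving them back to the end, we obtain
\[
 A^J=\sum_{m,n}\int\frac{d\thetav\,d\etav}{m!\,n!}\,\cme{n,m}{A}(\etav,\thetav)\,z^{\dagger m}(\thetav)\,\Gamma(\beta)\,z^n(\etav),
 \qquad \beta(\nu)=\prod_{p=1}^mS(\nu-\theta_p)\prod_{p=1}^nS(\eta_p-\nu).
\]
Multiplying out $\prod_i(1+(\beta(\nu_i)-1))$ gives
\[
 \Gamma(\beta)=\sum_q\frac1{q!}\int d\nuv\,\prod_{i=1}^q(\beta(\nu_i)-1)\,z^{\dagger q}(\nuv)\,z^q(\tilde\nuv).
\]
We insert this and $S$-symmetrize in the $m+q$ creators and the $q+n$ annihilators. Each contraction of length $q$ arises from $m!\,n!\,q!$ pairs of permutations. These contribute equally, because $\cme{n,m}{A}$ is $S$-symmetric in each group of variables and a reordering of $\nuv$ produces inverse factors on the two sides. Finally, on the support of $\delta_C$ the contracted variables cancel from the inner products in $R_C$, so that $\prod_i(\beta(\nu_i)-1)=(-1)^{|C|}R_C$.
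\end{proof}

The full sum \eqref{eq:refl} serves only to identify condition (TD4) below. Otherwise we need just the cases $m=0$ and $m=1$, which read
\begin{gather}
 \cme{0,k}{A^J}=\cme{k,0}{A},\label{eq:r0}\\
 \cme{1,k}{A^J}(\xi,\thetav)-\cme{k,1}{A}(\thetav,\xi)=\sum_{j=1}^k\delta(\xi-\theta_j)\,\Delta_j(\thetav)\,\cme{k-1,0}{A}(\hat\thetav_j),\label{eq:r1}
\end{gather}
where $\Delta_j(\thetav):=\prod_{i>j}S(\theta_i-\theta_j)-\prod_{i<j}S(\theta_j-\theta_i)$.

\subsection{Locality}

Let $\wcal=\{x:x_1>|x_0|\}$ and $\wcal'=-\wcal$. Their translates by $(0,r)$ are $\wcal_r$ and $\wcal_r'$, and $\ocal_r=\wcal_{-r}\cap\wcal_r'$ for $r>0$. For a test function $g$, put $g^\pm(\theta)=\frac1{2\pi}\int g(x)e^{\pm ip(\theta)\cdot x}dx$. The space $\dcal^\omega(\ocal)$ consists of those $g\in\dcal(\ocal)$ for which $e^{\omega(\cosh\theta)}g^\pm(\theta)$ are bounded and square integrable. For such $g$, the fields
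\[
 \phi(g)=\int\big(g^+(\xi)\zd(\xi)+g^-(\xi)z(\xi)\big)d\xi,\qquad
 \phi'(g)=\int\big(g^+(\xi)z'^\dagger(\xi)+g^-(\xi)z'(\xi)\big)d\xi
\]
and their adjoints are bounded at fixed particle number, both for $\|\cdot\|_2$ and, by subadditivity, for $\|\cdot\|_2^\omega$. Multiplication with them therefore preserves $\qf$.

\begin{definition}
A form $A\in\qf$ is \emph{$\omega$-local} in $\wcal_r$ if $[A,\phi(g)]=0$ for all $g\in\dcal^\omega(\wcal_r')$. It is $\omega$-local in $\wcal_r'$ if $A^J$ is $\omega$-local in $\wcal_{-r}$, and in $\ocal_r$ if it is $\omega$-local in both $\wcal_{-r}$ and $\wcal_r'$.
\end{definition}

Since $\phi(g)^J=\phi'(g(-\,\cdot\,))$, $\omega$-locality in $\wcal_r'$ means that $[A,\phi'(g)]=0$ for all $g\in\dcal^\omega(\wcal_r)$.

\section{Analytic functions on strips and tubes}\label{sec:tools}

\subsection{Hardy pairs}

Let $\hat u(s)=(2\pi)^{-1/2}\int e^{-is\theta}u(\theta)d\theta$. We call $u,v\in L^2(\rbb)$ a \emph{Hardy pair} if $\hat v(s)=e^{-\pi s}\hat u(s)$. A \emph{Hardy function} is an analytic function $K$ on $\Sigma$ with $\sup_\lambda\|K(\,\cdot+i\lambda)\|_2<\infty$. By a theorem of Paley and Wiener \cite[Ch.~I]{PW34}, Hardy functions have $L^2$ boundary values on $\rbb$ and $\rbb+i\pi$, the pairs so obtained are exactly the Hardy pairs, and $K(\,\cdot+i\lambda)$ has the Fourier transform $e^{-\lambda s}\hat u(s)$. In particular, $\|K(\,\cdot+i\lambda)\|_2\le\|u\|_2+\|v\|_2$. Hardy pairs form a closed subspace of $L^2\oplus L^2$, and by Plancherel's formula any two of them satisfy
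\begin{equation}\label{eq:shift}
 \int u_1(\xi)u_2(\xi)\,d\xi=\int v_1(\xi)v_2(\xi)\,d\xi.
\end{equation}

\begin{lemma}\label{lem:hardy}
\begin{enumerate}[label=(\alph*)]
\item Let $K$ be continuous on $\bar\Sigma$, analytic in $\Sigma$, and bounded and square integrable on both boundary lines. If $K(\zeta)=O(e^{\delta\cosh\re\zeta})$ for every $\delta>0$, then its boundary values form a Hardy pair.
\item For $g\in\dcal(\wcal)$, the functions $g^-,g^+$ form a Hardy pair.
\item If $u,v\in L^2(\rbb)$ and $\int ug^-=\int vg^+$ for all $g\in\dcal^\omega(\wcal)$, then $u,v$ form a Hardy pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\delta>0$, the function $K(\zeta)e^{i\delta\sinh\zeta}$ is bounded on the lines $\im\zeta=0,\frac\pi2,\pi$. In a strip of width $\frac\pi2$, the Phragm\'en-Lindel\"of principle allows growth like $\exp(ce^{|\re\zeta|})$ \cite[Thm.~12.9]{Rud87}. So this function is bounded in both halves of $\Sigma$, and hence by its supremum on $\partial\Sigma$, which does not depend on $\delta$. Thus $K$ is bounded. Then $K(\zeta)e^{-\epsilon\zeta^2}$ is a Hardy function, and we let $\epsilon\to0$.

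(b) The function $g^-$ is entire, and $g^-(\theta+i\pi)=g^+(\theta)$. It is bounded on $\bar\Sigma$, since $\im p(\zeta)\cdot x\le0$ for $x\in\wcal$. On the boundary it decays faster than any power of $\cosh\theta$. Now apply (a).

(c) We first extend the hypothesis to all $g\in\dcal(\wcal)$, by a classical construction \cite{Ing34}. Let $p_n=\inf\{p\ge1:\omega(p)\ge n\}\le\infty$. Then $\sum_{n\ge1}1/p_n=\int_1^\infty\lfloor\omega(p)\rfloor p^{-2}dp<\infty$. The product
\[
 \alpha_N(p)=\prod_{n>N}\frac{\sin(3p/p_n)}{3p/p_n}
\]
is the Fourier transform of a probability measure whose support shrinks to $0$ as $N\to\infty$, and $|\alpha_N(p)|\le e^{N+1-\omega(p)}$ for $p\ge1$. Averaging $g(x_0-t/\mu,x_1)$ over $t$ with this measure multiplies $g^\pm$ by $\alpha_N(\cosh\theta)$. For large $N$ the average lies in $\dcal^\omega(\wcal)$, and dominated convergence gives the hypothesis for $g$.

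Now fix $g\in\dcal(\wcal)$ with $g^-\ne0$. Applying the hypothesis to the boosts of $g$, we have $\int u(\xi)g^-(\xi-t)d\xi=\int v(\xi)g^+(\xi-t)d\xi$ for all $t$. By Fourier transformation and (b),
\[
 \hat u(s)\,\widehat{g^-}(-s)=\hat v(s)\,e^{\pi s}\,\widehat{g^-}(-s).
\]
Owing to the decay of $g^-$, its Fourier transform is entire, hence nonzero almost everywhere.
\end{proof}

\subsection{Functions on the tube over a simplex}

For $\bcal\subset\rbb^k$ we write $\tube(\bcal)=\rbb^k+i\bcal$. The simplex
\[
 \ical_+^k=\{\lambdav:0<\lambda_1<\dots<\lambda_k<\pi\}
\]
has the vertices $\node{j}=(0,\dots,0,\pi,\dots,\pi)$, with $j$ entries $\pi$ and $0\le j\le k$. Let $\gcal_+^k$ be the graph with these nodes and with the $k$ edges from $\node{j}$ to $\node{j+1}$. Along each edge only one variable changes. A \emph{CR distribution} on the tube over such a graph is, on each edge, analytic in that variable and a distribution in the others. Its boundary values at the nodes are required to exist in $\dcal(\rbb^k)'$ and to agree for adjacent edges.

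The first lemma is the usual construction of boundary values, cf.~\cite[Thm.~3.1.15]{Hor83}.

\begin{lemma}\label{lem:bv}
Let $F$ be analytic on $\tube(\ical_+^k)$, with $|F(\thetav+i\lambdav)|\le M(\thetav)\dist(\lambdav,\partial\ical_+^k)^{-N}$ for a continuous function $M$ and an integer $N\ge0$. For $\varphi\in\dcal(\rbb^k)$, the function $F_\varphi(\zetav):=\int F(\zetav+\xiv)\varphi(\xiv)d\xiv$ extends continuously to the closed tube, and
\[
 |F_\varphi(\thetav+i\lambdav)|\le c_\varphi\max\nolimits_{\thetav+\supp\varphi}M.
\]
In particular, $F$ has distributional boundary values. For $\lambdav,\lambdav'$ in the closed simplex, the function $t\mapsto F_\varphi(i\lambdav+t(\lambdav'-\lambdav))$ is analytic for $0<\im t<1$.
\end{lemma}

\begin{proof}
Fix $\lambdav_0\in\ical_+^k$ and put $\yv=\lambdav_0-\im\zetav$. Taylor's formula for $t\mapsto F_\varphi(\zetav+it\yv)$ at $t=1$ reads
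\[
 F_\varphi(\zetav)=\sum_{l=0}^N\frac1{l!}F_{(i\yv\cdot\nabla)^l\varphi}(\zetav+i\yv)+\frac1{N!}\int_0^1t^NF_{(i\yv\cdot\nabla)^{N+1}\varphi}(\zetav+it\yv)\,dt.
\]
By convexity, $\dist(\im\zetav+t\yv,\partial\ical_+^k)\ge t\dist(\lambdav_0,\partial\ical_+^k)$. So the right-hand side is continuous on the closed tube and bounded as claimed. The last statement follows by locally uniform approximation from the interior.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $G$ be a CR distribution on $\tube(\gcal_+^k)$ with $\|G(\,\cdot+i\lambdav)\|_\times\le M$ on all edges and nodes. Then there is an analytic function on $\tube(\ical_+^k)$ which has the same boundary values at the nodes and is bounded by $c\,M\dist(\im\zetav,\partial\ical_+^k)^{-k/2}$.
\end{lemma}

\begin{proof}
The value $G_j$ of $G$ at $\node{j}$ is a $k$-linear form on $L^2(\rbb)$ of norm at most $M$. For compactly supported $h_l\in L^2(\rbb)$, define
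\[
 L_{\lambdav}(h_1,\dots,h_k)=G_0\big((e^{-\lambda_1s}h_1)^{\wedge},\dots,(e^{-\lambda_ks}h_k)^{\wedge}\big).
\]
On each edge, $G$ is a Hardy function once it is smeared with a product of test functions in the other variables. Passing along the edges one by one, we find that $L_{\lambdav}(h_1,\dots,h_k)=G_j(\hat h_1,\dots,\hat h_k)$ for $\lambdav=\node{j}$. So $L_{\lambdav}$ has norm at most $M$ at the vertices. The function $\zetav\mapsto L_{\zerov}(e^{i\zeta_1s}h_1,\dots,e^{i\zeta_ks}h_k)$ is entire and bounded on tubes over compact sets. By the three-lines theorem, $L_{\lambdav}$ therefore has norm at most $M$ on the whole closed simplex.

For $\zetav=\thetav+i\lambdav\in\tube(\ical_+^k)$, put $d=k^{-1/2}\dist(\lambdav,\partial\ical_+^k)$. Splitting each variable according to its sign,
\[
 L_{\zerov}\Big(\big(e^{i\zeta_ls}\,1_{|s|<R}\big)_l\Big)=\sum_{\epsv\in\{\pm1\}^k}L_{\lambdav-d\epsv}\Big(\big(e^{i\theta_ls-d|s|}\,1_{0<\epsilon_ls<R}\big)_l\Big).
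\]
The points $\lambdav-d\epsv$ lie in the closed simplex. Hence the right-hand side is bounded by $2^kM(2d)^{-k/2}$ and converges locally uniformly as $R\to\infty$. We take $(2\pi)^{-k/2}$ times the limit as our analytic function. Its integral against $\hat h_1\otimes\dots\otimes\hat h_k\in\dcal(\rbb^k)$ at height $\lambdav$ is $L_{\lambdav}(h_1,\dots,h_k)$. As $\lambdav\to\node{j}$, this tends to $G_j(\hat h_1,\dots,\hat h_k)$, since the forms are uniformly bounded and converge on compactly supported $h_l$. The boundary values, which exist by Lemma~\ref{lem:bv}, are thus the $G_j$.
\end{proof}

\subsection{Continuation to convex hulls}

We use two classical theorems. \emph{Bochner's tube theorem} states that a function analytic on the tube over a connected open set extends analytically to the tube over its convex hull \cite[Thm.~2.5.10]{Hor90}. For the \emph{edge-of-the-wedge theorem} \cite{Rud71,StW64}, let $V$ be the intersection of an open convex cone with a ball around $0$. Then there is a ball $U\subset\cbb^k$ around $0$, depending only on $V$, such that any two analytic functions on $\tube(V)$ and $\tube(-V)$ with equal boundary values in $\dcal(\rbb^k)'$ have a common analytic continuation to $U$.

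\begin{lemma}\label{lem:glue}
Let $G,G'$ be analytic on the tubes over open convex sets $\bcal,\bcal'$. They have a common analytic extension to the tube over the convex hull of $\bcal\cup\bcal'$ if either
\begin{enumerate}[label=(\alph*)]
\item they agree on some nonempty open set, or
\item $\bcal=\ical_+^k$, $\bcal'=2\node{j}-\ical_+^k$, and their boundary values at $\node{j}$ agree.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) they agree on the connected set $\tube(\bcal\cap\bcal')$, and Bochner's theorem applies. In case (b), use the edge-of-the-wedge theorem for all real translates of $G$ and $G'$. This gives continuations to all real translates of $U+i\node{j}$. They are compatible, since a nonempty overlap of two of these balls is convex and meets $\tube(\bcal)$. So $G$ and $G'$ are joined by the tube over a ball around $\node{j}$, and Bochner's theorem applies again.
\end{proof}

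Finally, recall that the \emph{polar set} of a meromorphic function on $\cbb^k$, that is, the set where it is not analytic, is locally the zero set of a denominator. It therefore has pure codimension one and meets $\rbb^k$ in a closed set of measure zero.

\section{Locality in the left wedge}\label{sec:wedge}

We state the three conditions of \cite{BC15} for the wedge $\wcal_r'$, where $r\in\rbb$. They concern quadratic forms, CR distributions and analytic functions, respectively. Constants may depend on $k$. For $k=0$, both $T_0$ and $F_0$ are numbers, to be identified with $\cme{0,0}{A}$.

\begin{definition}
Condition (AW) for $A\in\qf$ is that $A$ be $\omega$-local in $\wcal_r'$.
\end{definition}

\begin{definition}
Condition (TW) for a sequence $(T_k)$ consists of the following requirements.
\begin{enumerate}[label=(TW\arabic*),leftmargin=4em]
\item $T_k$ is a CR distribution on $\tube(\gcal_+^k)$.
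\item Its value at the node $\zerov$ is $S$-symmetric.
\item $\|T_k(\,\cdot+i\node{j})\|^\omega_{(k-j)\times j}<\infty$ for $0\le j\le k$.
\item The norm $\|\cdot\|_\times$ of $T_k(\zetav)\prod_je^{i\mu r\sinh\zeta_j}w(\zeta_j)$, taken at fixed $\im\zetav$, is bounded uniformly on the edges and nodes of $\gcal_+^k$.
\end{enumerate}
\end{definition}

\begin{definition}
Condition (FW) for a sequence $(F_k)$ consists of the following requirements, where $+i\zerov$ indicates the boundary value from within $\ical_+^k$.
\begin{enumerate}[label=(FW\arabic*),leftmargin=4em]
\item $F_k$ is analytic on $\tube(\ical_+^k)$.
\item $F_k(\,\cdot+i\zerov)$ is $S$-symmetric.
\item $\|F_k(\,\cdot+i\node{j}+i\zerov)\|^\omega_{(k-j)\times j}<\infty$ for $0\le j\le k$.
\item There are $c,c'>0$ such that on $\tube(\ical_+^k)$,
\[
 |F_k(\zetav)|\le c\dist(\im\zetav,\partial\ical_+^k)^{-k/2}\prod_{j=1}^k\exp\big(\mu r\im\sinh\zeta_j+c'\omega(\cosh\re\zeta_j)\big).
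\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:wedge}
Let $r\in\rbb$.
\begin{enumerate}[label=(\roman*)]
\item If $A$ fulfills (AW), there are $T_k$ with (TW) such that $\cme{m,n}{A}(\thetav,\etav)=T_{m+n}(\thetav,\etav+i\piv)$.
\item If the $T_k$ fulfill (TW), there are $F_k$ with (FW) such that $T_k(\,\cdot+i\node{j})=F_k(\,\cdot+i\node{j}+i\zerov)$ for $0\le j\le k$.
\item If the $F_k$ fulfill (FW), there is an $A$ with (AW) such that $\cme{m,n}{A}(\thetav,\etav)=F_{m+n}(\thetav+i\zerov,\etav+i\piv-i\zerov)$.
\end{enumerate}
\end{theorem}

Translating $A$ by $(0,-r)$ multiplies its coefficients with $\prod_je^{i\mu r\sinh\zeta_j}$, where $\zetav=(\thetav,\etav+i\piv)$. The same factor turns (TW) and (FW) into the conditions for $r=0$. In the proofs of this section we may thus assume $r=0$.

\subsection{The Hardy condition}

For $A\in\qf$, $a\in\dcal(\rbb^m)$ and $b\in\dcal(\rbb^n)$, we consider the \emph{slices of order $(m,n)$},
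\[
 u(\xi)=\int\cme{m+1,n}{A}(\thetav,\xi,\etav)\,a(\thetav)b(\etav)\,d\thetav\,d\etav,\qquad
 v(\xi)=\int\cme{m,n+1}{A}(\thetav,\xi,\etav)\,a(\thetav)b(\etav)\,d\thetav\,d\etav.
\]
The norm $\|\cdot\|^\omega$ of the coefficients allows us to put the weight on either group of variables. We put it on the group that does not contain $\xi$, and obtain
\begin{equation}\label{eq:slice}
 \|u\|_2+\|v\|_2\le c\,\|a\|_2^\omega\|b\|_2^\omega.
\end{equation}

\begin{proposition}\label{prop:hardy}
A form $A\in\qf$ is $\omega$-local in $\wcal'$ if and only if all its slices $u,v$ are Hardy pairs.
\end{proposition}

\begin{proof}
By \eqref{eq:zz}, commuting $z'(\xi)$ with $z^{\dagger m}(\thetav)$ produces $m$ terms. In each of them we move $B(\xi)$ to the right of the remaining creators. The resulting $S$-factors are just those that move $\xi$ to the last place among the $\thetav$ in $\cme{m,n}{A}$, so all $m$ terms are equal. Together with the adjoint computation, this gives
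\begin{align*}
 [z'(\xi),A]&=\sum_{m,n}\int\frac{d\thetav\,d\etav}{m!\,n!}\,\cme{m+1,n}{A}(\thetav,\xi,\etav)\,z^{\dagger m}(\thetav)B(\xi)z^n(\etav),\\
 [A,z'^\dagger(\xi)]&=\sum_{m,n}\int\frac{d\thetav\,d\etav}{m!\,n!}\,\cme{m,n+1}{A}(\thetav,\xi,\etav)\,z^{\dagger m}(\thetav)B(\xi)^*z^n(\etav).
\end{align*}
Between wave functions $\psi\in\Hil_M$ and $\chi\in\Hil_N$ of class $\dcal$, these identities may be smeared in $\xi$ with any $L^2$ function, since both sides are $L^2$-continuous. In the notation of \eqref{eq:matrix}, we obtain for $g\in\dcal^\omega(\wcal)$,
\begin{equation}\label{eq:comm}
 \langle\psi,[A,\phi'(g)]\chi\rangle=\sum_qc_q\int_{\rbb^q}d\nuv\int d\xi\,\big(v_{\nuv}(\xi)h_{\nuv}(\xi+i\pi)-u_{\nuv}(\xi)h_{\nuv}(\xi)\big).
\end{equation}
Here $u_{\nuv},v_{\nuv}$ are the slices of order $(M-q,N-q)$ formed with $a_{\nuv},b_{\nuv}$, and $h_{\nuv}(\zeta)=g^-(\zeta)\prod_{i=1}^qS(\zeta-\nu_i)$. Since $S$ is bounded on $\bar\Sigma$, Lemma~\ref{lem:hardy}(b) shows that $h_{\nuv}$ is a Hardy function. By \eqref{eq:shift}, a term of \eqref{eq:comm} therefore vanishes whenever its slices are Hardy pairs. This proves the ``if'' part.

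Conversely, let the commutators vanish, and use induction on $M+N$. The terms with $q\ge1$ are zero by the induction hypothesis. What remains is $\int ug^-=\int vg^+$ for the slices of order $(M,N)$ formed with $a=\bar\psi$ and $b(\etav)=\chi(\tilde\etav)$. By $S$-symmetry of the coefficients, all slices of that order arise in this way. Lemma~\ref{lem:hardy}(c) completes the induction.
\end{proof}

\begin{corollary}\label{cor:sep}
\begin{enumerate}[label=(\alph*)]
\item Let $A$ be $\omega$-local in $\wcal_r'$. If all $\cme{k,0}{A}$ vanish, or if all $\cme{0,k}{A}$ vanish, then $A=0$.
\item If $g\in\dcal^\omega(\wcal_r')$, then $\phi(g)$ is $\omega$-local in $\wcal_r'$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) If one member of a Hardy pair vanishes, so does the other. Hence $\cme{m+1,n}{A}=0$ is equivalent to $\cme{m,n+1}{A}=0$. (b) The only nonzero coefficients of $\phi(g)$ are $f_{1,0}=g^+$ and $f_{0,1}=g^-$. They form a Hardy pair by Lemma~\ref{lem:hardy}(b), applied to $g(-\,\cdot\,)$.
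\end{proof}

\subsection{(AW) \texorpdfstring{$\Rightarrow$}{=>} (TW)}

\begin{proof}[Proof of Thm.~\ref{thm:wedge}(i)]
Let $k=m+n+1$. We define $T_k$ on the edge from $\node{n}$ to $\node{n+1}$ by letting
\[
 \zeta\mapsto\int T_k(\thetav,\zeta,\etav+i\piv)\,a(\thetav)b(\etav)\,d\thetav\,d\etav
\]
be the Hardy function with boundary values $u,v$, which exists by Prop.~\ref{prop:hardy}. By \eqref{eq:slice}, its $L^2$ norm on every horizontal line is at most $c\|a\|_2^\omega\|b\|_2^\omega$. With the kernel theorem, we thus obtain a CR distribution whose values at the nodes are the coefficients of $A$. These obey (TW2) and (TW3) by Thm.~\ref{thm:exp}. For (TW4), take for $a$ and $b$ products of functions $wg_j$ and $w(\,\cdot+i\pi)g_j$. By \eqref{eq:w} and subadditivity of $\omega$, we then have $\|a\|_2^\omega\|b\|_2^\omega\le c\prod_j\|g_j\|_2$, while the factor $w(\zeta)$ is bounded.
\end{proof}

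\subsection{(TW) \texorpdfstring{$\Rightarrow$}{=>} (FW)}

\begin{proof}[Proof of Thm.~\ref{thm:wedge}(ii)]
Apply Lemma~\ref{lem:flat} to $T_k(\zetav)\prod_jw(\zeta_j)$, and divide the resulting analytic function by $\prod_jw(\zeta_j)$. Since $w$ is smooth and nonzero on $\bar\Sigma$, the quotient $F_k$ has the same boundary values at the nodes as $T_k$. This gives (FW1)--(FW3), and (FW4) follows from the lower bound in \eqref{eq:w}.
\end{proof}

\subsection{(FW) \texorpdfstring{$\Rightarrow$}{=>} (AW)}

\begin{proof}[Proof of Thm.~\ref{thm:wedge}(iii)]
Write $F=F_k$, and let $f_{k-j,j}$ be its boundary value at $\node{j}$. We use Lemma~\ref{lem:bv} throughout.

Let $\sigma$ transpose two neighbouring variables in which $\node{j}$ has equal entries. A distribution obeys $f(\thetav)=S^\sigma(\thetav)f(\thetav^\sigma)$ exactly if it annihilates all test functions of the form $\varphi(\thetav)=\varphi_0(\thetav)-S^\sigma(\thetav^\sigma)\varphi_0(\thetav^\sigma)$. This class is invariant under real translations along $\node{j}$. By (FW2), the function $t\mapsto F_\varphi(t\node{j})$ thus vanishes for real $t$. It is analytic for $0<\im t<1$ and continuous on the closed strip, so it vanishes at $t=i$ as well. Hence $f_{m,n}$ is $S$-symmetric in each group of variables. By (FW3) and Thm.~\ref{thm:exp}, the $f_{m,n}$ are the coefficients of some $A\in\qf$.

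Now let $u,v$ be slices of $A$ of order $(m,n)$, formed with $a,b$, and let $k=m+n+1$. For $\rho\in\dcal(\rbb)$, put $K(\zeta)=F_{a\otimes\rho\otimes b}(\zerov,\zeta,i\piv)$. This function is continuous on $\bar\Sigma$ and analytic inside. By (FW4) and since $\omega(p)=o(p)$, it is $O(e^{\delta\cosh\re\zeta})$ for every $\delta>0$. Its boundary values are the convolutions of $u$ and $v$ with $\rho(-\,\cdot\,)$, which are bounded and square integrable. By Lemma~\ref{lem:hardy}(a) they form a Hardy pair. Letting $\rho$ run through an approximate identity, we see that $u,v$ form one too, and Prop.~\ref{prop:hardy} yields (AW).
\end{proof}

\section{Locality in a double cone}\label{sec:dc}

Let $r>0$. We put $\ical_-^k=\ical_+^k-\piv$ and $\gcal_-^k=\gcal_+^k-\piv$, with nodes $\node{-j}=\node{k-j}-\piv$. The graph $\gcal_0^k$ is the union of $\gcal_+^k$ and $\gcal_-^k$, which meet at $\zerov$. For $l=1,2$, let
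\[
 \ical_l^k=\{\lambdav:\lambda_1<\dots<\lambda_k<\lambda_1+l\pi\},
\]
so that $\ical_\pm^k\subset\ical_1^k\subset\ical_2^k$. The three conditions of \cite{BC15} are as follows.

\begin{definition}
Condition (AD) for $A\in\qf$ is that $A$ be $\omega$-local in $\ocal_r$.
\end{definition}

\begin{definition}
Condition (TD) for a sequence $(T_k)$ consists of the following requirements.
\begin{enumerate}[label=(TD\arabic*),leftmargin=4em]
\item $T_k$ is a CR distribution on $\tube(\gcal_0^k)$.
\item Its value at the node $\zerov$ is $S$-symmetric.
\item $T_k(\,\cdot-i\piv)=T_k(\,\cdot+i\piv)$ on $\rbb^k$.
\item For $\thetav\in\rbb^m$ and $\etav\in\rbb^n$ with $m+n=k$,
\[
 T_k(\thetav-i\piv,\etav)=\sum_{C\in\ccal_{m,n}}(-1)^{|C|}\delta_CS_CR_C\,T_{k-2|C|}(\hat\etav,\hat\thetav+i\piv).
\]
\item Both $T_k$ and $T_k(\,\cdot-i\piv)$ obey (TW3).
\item Both $T_k$ and $T_k(\,\cdot-i\piv)$ obey (TW4).
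\end{enumerate}
\end{definition}

\begin{definition}\label{def:FD}
Condition (FD) for a sequence $(F_k)$ consists of the following requirements.
\begin{enumerate}[label=(FD\arabic*),leftmargin=4em]
\item $F_k$ is meromorphic on $\cbb^k$ and analytic on $\tube(\ical_1^k)$.
\item $F_k(\zetav)=S^\sigma(\zetav)F_k(\zetav^\sigma)$ for all permutations $\sigma$.
\item Replacing $\zeta_j$ with $\zeta_j+2\pi i$ multiplies $F_k(\zetav)$ by $\prod_{i\ne j}S(\zeta_i-\zeta_j)$.
\item $F_k(\zetav)\prod_{m<n}(\zeta_n-\zeta_m-i\pi)$ is analytic on $\tube(\ical_2^k)$, and for $m<n$,
\[
 \res_{\zeta_n-\zeta_m=i\pi}F_k(\zetav)=-\frac1{2\pi i}\Big(\prod_{j=m}^nS(\zeta_j-\zeta_m)\Big)\Big(1-\prod_{p=1}^kS(\zeta_m-\zeta_p)\Big)F_{k-2}(\hat\zetav).
\]
Here the residue is the restriction of $(\zeta_n-\zeta_m-i\pi)F_k$ to the hyperplane, and $\hat\zetav$ is $\zetav$ without $\zeta_m$ and $\zeta_n$.
\item Both $F_k$ and $F_k(\,\cdot-i\piv)$ obey (FW3).
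\item Both $F_k$ and $F_k(\,\cdot-i\piv)$ obey (FW4).
\end{enumerate}
\end{definition}

The first half of (FD4) spells out what is meant by ``first order poles'' in \cite[Def.~5.3]{BC15}. That there are no other singularities in $\tube(\ical_2^k)$ is stated there in the text before the definition, and is used in the proof.\footnote{It cannot be omitted. For $S=1$ and $g\in\dcal(\ocal_r)$ with $g^+\neq0$, take $F_2(\zetav)=g^+(\zeta_1)g^+(\zeta_2)/(2+\cosh(\zeta_1-\zeta_2))$ and $F_k=0$ otherwise. All other requirements are met, but the boundary values in \eqref{eq:bvF} violate \eqref{eq:r1} by terms supported at $\cosh(\xi-\theta)=2$.} Given (FD2), condition (FD3) is equivalent to \emph{cyclic invariance},
\begin{equation}\label{eq:cyc}
 F_k\circ\gamma=F_k,\qquad\gamma(\zetav):=(\zeta_2,\dots,\zeta_k,\zeta_1+2\pi i).
\end{equation}

\begin{theorem}\label{thm:dc}
Let $r>0$.
\begin{enumerate}[label=(\roman*)]
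\item If $A$ fulfills (AD), there are $T_k$ with (TD) such that
\begin{equation}\label{eq:bvT}
 \cme{m,n}{A}(\thetav,\etav)=T_{m+n}(\thetav,\etav+i\piv),\qquad\cme{m,n}{A^J}(\thetav,\etav)=T_{m+n}(\thetav-i\piv,\etav).
\end{equation}
\item If the $T_k$ fulfill (TD), there are $F_k$ with (FD) such that $T_k(\,\cdot+i\node{j})=F_k(\,\cdot+i\node{j}+i\zerov)$ for $-k\le j\le k$.
\item If the $F_k$ fulfill (FD), there is an $A$ with (AD) such that
\begin{equation}\label{eq:bvF}
\begin{aligned}
 \cme{m,n}{A}(\thetav,\etav)&=F_{m+n}(\thetav+i\zerov,\etav+i\piv-i\zerov),\\
 \cme{m,n}{A^J}(\thetav,\etav)&=F_{m+n}(\thetav-i\piv+i\zerov,\etav-i\zerov).
\end{aligned}
\end{equation}
\end{enumerate}
\end{theorem}

We take the boundary values from within $\ical_\pm^k$. The proof of (ii) will show that they can equally be taken from within all of $\ical_1^k$.

\subsection{(AD) \texorpdfstring{$\Leftrightarrow$}{<=>} (TD)}\label{sec:adtd}

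By definition, (AD) says that both $A$ and $A^J$ fulfill (AW). If this holds, Thm.~\ref{thm:wedge}(i) for $A$ gives $T_k$ on $\gcal_+^k$, and for $A^J$ it gives $T_k(\,\cdot-i\piv)$ on $\gcal_+^k$, that is, $T_k$ on $\gcal_-^k$. Condition (TD4) is then Prop.~\ref{prop:refl}. Its case $m=0$ says that the two parts agree at $\zerov$, and its case $n=0$ is (TD3). The remaining requirements are contained in (TW). This proves Thm.~\ref{thm:dc}(i).

Conversely, let the $T_k$ fulfill (TD). They fulfill (TW) on $\gcal_+^k$, so Thm.~\ref{thm:wedge}(ii),(iii) provides an $A$ with (AW) and with the first equation in \eqref{eq:bvT}. The second equation follows from (TD4) and Prop.~\ref{prop:refl}. In particular, $T_k(\,\cdot-i\piv)$ is $S$-symmetric on $\rbb^k$, and so fulfills (TW) as well. The form obtained from it by Thm.~\ref{thm:wedge} has the same coefficients as $A^J$. Hence $A^J$ fulfills (AW), and $A$ fulfills (AD).

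\subsection{The recursion relations}

We show next that the residue formula is just another way of writing \eqref{eq:r1}. This will be used in both directions.

\begin{lemma}\label{lem:jump}
Let the $F_k$ fulfill (FD), except possibly for the formula for the residues. Denote the two right-hand sides in \eqref{eq:bvF} by $f_{m,n}$ and $f'_{m,n}$.
\begin{enumerate}[label=(\alph*)]
\item The distributions $f_{k,0}$ and $f'_{k,0}$ are $S$-symmetric, and $f'_{0,k}=f_{k,0}$.
\item The residue formula holds for all $k$ if and only if, for all $k$,
\begin{equation}\label{eq:jump}
 f'_{1,k}(\xi,\thetav)-f_{k,1}(\thetav,\xi)=\sum_{j=1}^k\delta(\xi-\theta_j)\,\Delta_j(\thetav)\,f_{k-1,0}(\hat\thetav_j).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (FD5), all three distributions are $L^2$ functions. Outside a closed null set, $f_{k,0}$ and $f'_{0,k}$ coincide with $F_k$, and $f'_{k,0}$ with $F_k(\,\cdot-i\piv)$. Now use (FD2).

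(b) For $k=0$, Eq.~\eqref{eq:jump} is the periodicity of $F_1$, so let $k\ge1$. Let $\varrho_j(\zetav)$, $\zetav\in\cbb^k$, be the residue of $F_{k+1}$ at $\zeta_{k+1}-\zeta_j=i\pi$. As $S(0)S(\pm i\pi)=1$, the formula for these residues reads
\begin{equation}\label{eq:res}
 -2\pi i\,\varrho_j(\zetav)=\Delta_j(\zetav)F_{k-1}(\hat\zetav_j).
\end{equation}
The formula for a general pair $m<n$ follows from this by moving $\zeta_n$ to the last place with (FD2). Indeed, this produces the factor $\prod_{p>n}S(\zeta_p-\zeta_n)$, which equals $\prod_{p>n}S(\zeta_p-\zeta_m)^{-1}$ on the hyperplane.

Consider the meromorphic function
\[
 G(\zetav,\xi)=F_{k+1}(\zetav,\xi+i\pi)\prod_{j=1}^k(\xi-\zeta_j).
\]
By the first half of (FD4), it is analytic if $\zetav\in\tube(\ical_+^k)$ and both $\im\zetav$ and $\im\xi$ are small. Let $(\thetav,\xi)$ be a real point of its polar set, and let $h$ be a local denominator there. For $\zetav\in\tube(\ical_+^k)$ near $\thetav$, the function $h(\zetav,\cdot\,)$ has no zeros in a fixed disc around $\xi$. Since $h(\thetav,\xi)=0$, Hurwitz's theorem shows that $h(\thetav,\cdot\,)$ vanishes on that disc. For each real $\thetav$, the set of real $\xi$ with $(\thetav,\xi)$ in the polar set is thus open as well as closed. So the real part of the polar set is $Z\times\rbb$, with a closed null set $Z\subset\rbb^k$. We enlarge $Z$ by the hyperplanes $\theta_i=\theta_j$ and by the points where one of the $F_{k-1}(\hat\thetav_j)$ is singular.

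Near a real point with $\thetav\notin Z$, the function $F_{k+1}(\zetav,\xi+i\pi)$ is now analytic, up to at most one factor $(\xi-\zeta_j)^{-1}$. The distribution $f_{k,1}$ is its boundary value from the side $\im(\xi-\zeta_j)<0$. By \eqref{eq:cyc}, the same function equals $F_{k+1}(\xi-i\pi,\zetav)$, so $f'_{1,k}$ is its boundary value from the side $\im(\xi-\zeta_j)>0$. The formula $(x+i0)^{-1}-(x-i0)^{-1}=-2\pi i\delta(x)$ gives
\[
 f'_{1,k}(\xi,\thetav)-f_{k,1}(\thetav,\xi)=-2\pi i\sum_j\delta(\xi-\theta_j)\,\varrho_j(\thetav)\qquad(\thetav\notin Z).
\]
Hence \eqref{eq:jump} holds outside $Z$ if and only if \eqref{eq:res} holds on $\rbb^k\setminus Z$, that is, if and only if \eqref{eq:res} holds identically. Finally, by (FD5) both sides of \eqref{eq:jump} are $L^2$ functions of $\thetav$ once they are smeared in $\xi$. So the null set $Z$ does not matter.
\end{proof}

\subsection{(TD) \texorpdfstring{$\Rightarrow$}{=>} (FD)}

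Let $A$ fulfill (AD), and fix $k\ge1$. Applied to $A$ and to $A^J$, Thm.~\ref{thm:wedge}(i),(ii) yields analytic functions $F^+$ on $\tube(\ical_+^k)$ and, after a shift by $i\piv$, $F^-$ on $\tube(\ical_-^k)$. Their boundary values are those in \eqref{eq:bvF}. Put
\[
 \Lambda(\zetav)=\prod_{m<n}\cosh\frac{\zeta_n-\zeta_m}2 .
\]

\begin{proposition}\label{prop:cont}
The functions $F^\pm$ are restrictions of one meromorphic function $F$ on $\cbb^k$, which is $S$-symmetric and cyclically invariant. The product $\Lambda F$ is analytic on $\tube(\ical_2^k)$ and near $\rbb^k+i\pi\zbb^k$.
\end{proposition}

\begin{proof}
By Weierstrass' theorem in the variable $e^\zeta$, there is a $2\pi i$-periodic entire function $d$ whose zeros are the poles of $S$, with the same multiplicities. Put $D(\zetav)=\prod_{m\ne n}d(\zeta_n-\zeta_m)$. Then all $DS^\sigma$ are entire, and $D$ has no zeros on $\rbb^k+i\pi\zbb^k$. Both $D$ and $\Lambda$ are symmetric and, up to a sign, invariant under $\gamma$.

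\emph{The largest tube.} Call an open convex set $\bcal\supset\ical_+^k$ \emph{admissible} if $D^N\Lambda F^+$ extends analytically to $\tube(\bcal)$ for some $N$. By Lemma~\ref{lem:glue}(a), the convex hull of two admissible sets is admissible. The union $\bcal_*$ of all admissible sets is therefore open and convex, and $F^+$ extends to a meromorphic function $F$ on $\tube(\bcal_*)$.

Let $\kappa$ be either a permutation of the variables or one of $\gamma^{\pm1}$; in the latter case put $S^\kappa=1$. We let $\kappa$ act on imaginary parts in the obvious way, and note:
\begin{itemize}
\item[($*$)] If $F=S^\kappa\cdot(F\circ\kappa)$ on some nonempty open set, then $\kappa^{-1}\bcal_*\subset\bcal_*$, and the equation holds on all of $\tube(\kappa^{-1}\bcal_*)$.
\end{itemize}
Indeed, for admissible $\bcal$ and large $N$, the functions $D^N\Lambda F$ and $D^N\Lambda S^\kappa\cdot(F\circ\kappa)$ are analytic on $\tube(\bcal)$ and $\tube(\kappa^{-1}\bcal)$, respectively. If $\bcal$ is large enough, they agree on an open set. By Lemma~\ref{lem:glue}(a), the convex hull of $\bcal\cup\kappa^{-1}\bcal$ is then admissible.

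\emph{Gluing at two nodes.} For $j=0,1$, we define functions on the mirror images $\tube(2\node{j}-\ical_+^k)$ by
\begin{align*}
 F^{(0)}(\zetav)&=F^-(\zeta_k,\zeta_{k-1},\dots,\zeta_1)\prod_{m<n\le k}S(\zeta_n-\zeta_m),\\
 F^{(1)}(\zetav)&=F^-(\zeta_k-2\pi i,\zeta_{k-1},\dots,\zeta_1)\prod_{m<n\le k-1}S(\zeta_n-\zeta_m).
\end{align*}
The products $DF^{(j)}$ are analytic. By $S$-symmetry of the coefficients of $A^J$, their boundary values at $\node{j}$ are $D$ times $\cme{0,k}{A^J}(\thetav)$ and $D$ times $\cme{1,k-1}{A^J}(\xi,\thetav)$, respectively; in the second case $\zetav=(\thetav,\xi+i\pi)$. Now compare with \eqref{eq:r0} and \eqref{eq:r1}. The factor $\Lambda$ vanishes where $\xi$ equals one of the $\theta_l$, and thus removes the delta terms in \eqref{eq:r1}. Hence $D\Lambda F^{(j)}$ and $D\Lambda F^+$ have the same boundary value at $\node{j}$. By Lemma~\ref{lem:glue}(b), $\bcal_*$ contains both nodes and both mirror images, and $F=F^{(j)}$ on the latter.

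\emph{Invariance.} In particular, $F$ is analytic near $\rbb^k$, where it equals the $S$-symmetric function $\cme{k,0}{A}$. By ($*$), $\bcal_*$ is invariant under permutations and $F$ is $S$-symmetric. The equation $F=F^{(0)}$ now says that $F=F^-$ on $\tube(\ical_-^k)$. The equation $F=F^{(1)}$ then says that $F(\zetav)=F(\zeta_k-2\pi i,\zeta_1,\dots,\zeta_{k-1})$ on an open set. By ($*$) again, $\bcal_*$ and $F$ are invariant under $\gamma^{\pm1}$. The permutations and $\gamma$ generate all translations in $2\pi\zbb^k$, and $\bcal_*$ is convex. Thus $\bcal_*=\rbb^k$.

\emph{Poles.} The polar set of $\Lambda F$ is contained in the zero set of $D$. Having pure codimension one, it is a union of hyperplanes $\zeta_n-\zeta_m=\alpha$, with $m<n$ and $\im\alpha\notin\pi\zbb$. If one of them meets $\tube(\ical_2^k)$, then $0<\im\alpha<2\pi$. The polar set is invariant under $\gamma^m$, which maps this hyperplane to $\zeta_k-\zeta_{n-m}=2\pi i-\alpha$. We may therefore assume $0<\im\alpha<\pi$. But then the hyperplane meets $\tube(\ical_+^k)$, where $F$ is analytic, a contradiction.
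\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:dc}(ii)]
By Sec.~\ref{sec:adtd}, the $T_k$ belong to some $A$ with (AD). Let $F_k$ be the function of Prop.~\ref{prop:cont}. It obeys (FD2) and (FD3). In $\tube(\ical_2^k)$, each factor of $\Lambda$ vanishes only on the hyperplane $\zeta_n-\zeta_m=i\pi$, and to first order. This gives (FD1) and the first half of (FD4). Conditions (FD5) and (FD6) are the bounds on $F^\pm$ from Thm.~\ref{thm:wedge}, and the boundary values at the nodes are those of $T_k$. Since $F_k$ is an analytic function divided by $\Lambda$ near the nodes, these limits exist from within all of $\ical_1^k$. Finally, the residue formula follows from \eqref{eq:r1} and Lemma~\ref{lem:jump}(b).
\end{proof}

\subsection{(FD) \texorpdfstring{$\Rightarrow$}{=>} (AD)}

The functions $F_k$ will give us one form in each of the two wedges. The following lemma identifies them.

\begin{lemma}\label{lem:compare}
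Let $A$ be $\omega$-local in $\wcal_r'$ and let $A'$ be $\omega$-local in $\wcal_{-r}$. If $\cme{k,0}{A}=\cme{k,0}{A'}$ and $\cme{k,1}{A}=\cme{k,1}{A'}$ for all $k$, then $A=A'$.
\end{lemma}

\begin{proof}
Let $g\in\dcal^\omega(\wcal_{-r}')$ and $X=[A,\phi(g)]\in\qf$. Since $\wcal_{-r}'\subset\wcal_r'$, Cor.~\ref{cor:sep}(b) shows that $\phi(g)$ commutes with $\phi'(h)$ for all $h\in\dcal^\omega(\wcal_r)$. So does $A$, and hence $X$ is $\omega$-local in $\wcal_r'$ by the Jacobi identity.

By \eqref{eq:matrix}, we have $\langle\psi,A\chi\rangle=\langle\psi,A'\chi\rangle$ whenever $\chi\in\Hil_0\oplus\Hil_1$. Therefore
\[
 \langle\psi,X\Omega\rangle=\langle\psi,[A',\phi(g)]\Omega\rangle=0\qquad\text{for all }\psi.
\]
That is, all $\cme{k,0}{X}$ vanish, and $X=0$ by Cor.~\ref{cor:sep}(a). Thus $A$ is $\omega$-local in $\wcal_{-r}$. Now $(A-A')^J$ is $\omega$-local in $\wcal_r'$, and its coefficients $f_{0,k}$ vanish by \eqref{eq:r0}. Using Cor.~\ref{cor:sep}(a) once more, we find $A=A'$.
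\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:dc}(iii)]
By (FD1), (FD5), (FD6) and Lemma~\ref{lem:jump}(a), both $F_k$ and $F_k(\,\cdot-i\piv)$ fulfill (FW). In the notation of that lemma, Thm.~\ref{thm:wedge}(iii) gives forms $A$ and $A'$, $\omega$-local in $\wcal_r'$ and $\wcal_{-r}$ respectively, such that $A$ has the coefficients $f_{m,n}$ and $(A')^J$ has the coefficients $f'_{m,n}$. Eq.~\eqref{eq:r0} for $A'$ and Lemma~\ref{lem:jump}(a) show that $\cme{k,0}{A'}=f'_{0,k}=f_{k,0}$. Comparing \eqref{eq:r1} for $A'$ with \eqref{eq:jump}, we then obtain $\cme{k,1}{A'}=f_{k,1}$. By Lemma~\ref{lem:compare}, $A=A'$. This form is $\omega$-local in both wedges and satisfies both equations in \eqref{eq:bvF}.
\end{proof}

\section{Conclusions and outlook}\label{sec:concl}

We have derived the characterization theorems of \cite{BC15} from a Hardy space condition, the convexity of tubes, and the fact that the vacuum separates wedge-local forms. The proof also explains why a single residue formula suffices for locality. That formula compares the observables of the two wedges on one-particle states, and by Lemma~\ref{lem:compare} nothing more needs to be compared. The relations \eqref{eq:refl} with several contractions are then consequences of locality, and do not have to be verified on the functions $F_k$.

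Lemma~\ref{lem:compare} makes no explicit reference to the scattering function. It may therefore be useful for models with several particle species, where iterated residues are matrix valued and harder to handle. The other steps would have to be adapted to that situation, which we have not attempted here.

\begin{thebibliography}{Cad12}
\small

\bibitem[BC13]{BC13} H.~Bostelmann and D.~Cadamuro, An operator expansion for integrable quantum field theories, \emph{J. Phys. A} 46 (2013) 095401; arXiv:1208.4763.

\bibitem[BC15]{BC15} H.~Bostelmann and D.~Cadamuro, Characterization of local observables in integrable quantum field theories, \emph{Commun. Math. Phys.} 337 (2015) 1199--1240; arXiv:1402.6127.

\bibitem[BC19]{BC19} H.~Bostelmann and D.~Cadamuro, Towards an explicit construction of local observables in integrable quantum field theories, \emph{Ann. Henri Poincar\'e} 20 (2019) 3889--3926; arXiv:1806.00269.

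\bibitem[Cad12]{Cad12} D.~Cadamuro, \emph{A characterization theorem for local operators in factorizing scattering models}, Ph.D. thesis, G\"ottingen, 2012; arXiv:1211.3583.

\bibitem[H\"or83]{Hor83} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem[H\"or90]{Hor90} L.~H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem[Ing34]{Ing34} A.~E.~Ingham, A note on Fourier transforms, \emph{J. London Math. Soc.} 9 (1934) 29--32.

\bibitem[KS25]{KS25} K.~K.~Kozlowski and A.~Simon, Wightman axiomatics of the bootstrap construction of the 1+1 dimensional Sinh-Gordon model, arXiv:2511.10800.

\bibitem[KW78]{KW78} M.~Karowski and P.~Weisz, Exact form factors in (1+1)-dimensional field theoretic models with soliton behaviour, \emph{Nucl. Phys. B} 139 (1978) 455--476.

\bibitem[Las94]{Las94} M.~Yu.~Lashkevich, Sectors of mutually local fields in integrable models of quantum field theory, arXiv:hep-th/9406118.

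\bibitem[Lec03]{Lec03} G.~Lechner, Polarization-free quantum fields and interaction, \emph{Lett. Math. Phys.} 64 (2003) 137--154.

\bibitem[Lec08]{Lec08} G.~Lechner, Construction of quantum field theories with factorizing S-matrices, \emph{Commun. Math. Phys.} 277 (2008) 821--860.

\bibitem[LL15]{LL15} G.~Lechner and R.~Longo, Localization in nets of standard spaces, \emph{Commun. Math. Phys.} 336 (2015) 27--61; arXiv:1403.1226.

\bibitem[Nie98]{Nie98} M.~Niedermaier, A derivation of the cyclic form factor equation, \emph{Commun. Math. Phys.} 196 (1998) 411--428; arXiv:hep-th/9706172.

\bibitem[PW34]{PW34} R.~E.~A.~C.~Paley and N.~Wiener, \emph{Fourier Transforms in the Complex Domain}, American Mathematical Society, 1934.

\bibitem[Rud71]{Rud71} W.~Rudin, \emph{Lectures on the Edge-of-the-Wedge Theorem}, CBMS Regional Conference Series 6, American Mathematical Society, 1971.

\bibitem[Rud87]{Rud87} W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

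\bibitem[Smi92]{Smi92} F.~A.~Smirnov, \emph{Form Factors in Completely Integrable Models of Quantum Field Theory}, World Scientific, 1992.

\bibitem[StW64]{StW64} R.~F.~Streater and A.~S.~Wightman, \emph{PCT, Spin and Statistics, and All That}, Benjamin, 1964.

\bibitem[SW00]{SW00} B.~Schroer and H.-W.~Wiesbrock, Modular constructions of quantum field theories with interactions, \emph{Rev. Math. Phys.} 12 (2000) 301--326.

\end{thebibliography}

\end{document}
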